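\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Malcev coverings and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

A complex space is holomorphically convex if each sequence in it that has no
convergent subsequence is sent to an unbounded sequence by some holomorphic
function. Shafarevich asked whether the universal covering of a smooth
projective variety always has this property. The answer is yes when the
fundamental group is linear \cite{EKPR}, while a counterexample to the general
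statement has recently been announced \cite{OA}. In this paper we give a short
proof of Katzarkov's theorem \cite{Ka} on the nilpotent part of the question.

\medskip

Throughout, $X$ is a connected compact K\"ahler manifold, and $\pi=\pi_1(X)$
acts on the left on the universal covering $\wt X$. We write $U_n(R)$ for the
group of upper triangular $n\times n$ matrices over a ring $R$ with ones on the
diagonal.

\begin{defi}
Let $H\subset\pi$ be the common kernel of all homomorphisms
$\pi\to U_n(\R)$, $n\ge 2$. The Malcev covering of $X$ is $\wh X=\wt X/H$.
\end{defi}

Thus $H$ is the kernel of the map from $\pi$ to its pro-unipotent completion.
Using $\mathbb{Q}$ or $\C$ in place of $\R$ gives the same $H$, because a
finitely generated torsion-free nilpotent group embeds in some $U_n(\Z)$
\cite[Ch.~5]{Se}.

We prove the following two results. For projective $X$ they are Theorems 1.1
and 1.2 of \cite{Ka}. The K\"ahler case is due to Leroy (see \cite{Cl}).

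\begin{theo}\label{main}
Let $X$ be a connected compact K\"ahler manifold, for instance a smooth
projective variety. Then $\wh X$ is holomorphically convex.
\end{theo}

\begin{theo}\label{nilp}
If moreover $\pi$ has a nilpotent subgroup of finite index, then $\wt X$ is
holomorphically convex.
\end{theo}

The difficulty in Theorem \ref{main} is to show that $\wh X\to X$ is trivial
over the fibers of the Albanese map, which may be singular and reducible.
Katzarkov reduces to nodal curves by a Lefschetz theorem and then uses mixed
Hodge structures on Malcev Lie algebras. Leroy works with Hain's higher Albanese
manifolds. The proofs of Green, Griffiths and Katzarkov \cite{GGK} and of
Aguilar and Campana \cite{AC} also depend on mixed Hodge theory.

The closest earlier arguments use flat connections. Cao, Deng, Hacon and
P\u{a}un \cite{CDHP} derive Theorem \ref{nilp} from a universal deformation of
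the trivial local system, in the sense of Goldman and Millson \cite{GM}. Liu
(\cite[Lemma 3.3]{L1}, \cite[Proposition 2.5]{L2}) proves that a unipotent local
system on $X$ is trivial on a connected subvariety if it is trivial on a
resolution of each component. He makes the connection form $\partial$-closed by
the $\partial\db$-lemma, shows that it vanishes on each resolution, and then
follows parallel transport through the singular points.

\medskip

Our proof uses only the $(0,1)$-part of the connection. What we need from it is
a matrix version of the fact that a pluriharmonic function on $\wt X$ has the
form $\varphi+\overline{\psi}$, with $\varphi$ and $\psi$ holomorphic.

\begin{theo}\label{fact}
For every homomorphism $\rho:\pi\to U_n(\C)$ there are holomorphic maps
$\Phi,\Psi:\wt X\to U_n(\C)$ such that
\begin{enumerate}
\item the product $g=\Phi\,\overline{\Psi}$ satisfies
$g(\gamma x)=\rho(\gamma)g(x)$ for all $\gamma\in\pi$, $x\in\wt X$;
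\item the entries of $\Psi^{-1}d\Psi$ are pullbacks of holomorphic $1$-forms on
$X$.
\end{enumerate}
\end{theo}

Along an Albanese fiber $\Psi$ is locally constant, so $g$ is holomorphic there.
We then use the fact that $H$ is cut out by \emph{real} representations. If
$\rho$ is real, the entries of $g$ turn out, one after another, to have
single-valued imaginary parts on the fiber. The maximum principle makes them
constant, and the monodromy along the fiber disappears.

The maximum principle holds on any connected analytic set. So the whole fiber is
treated at once, without resolving its singularities or cutting it down to
curves. We also have no use for mixed Hodge structures, deformation theory or
the $\partial\db$-lemma. For Theorem \ref{nilp} even the fibers can be ignored,
since for a suitable $\rho$ the pair $(\Phi,\Psi)$ is already a proper
holomorphic map to an affine space.

\medskip

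Several ingredients are known. The normal form for the $(0,1)$-part that
underlies Theorem \ref{fact} is contained in a result of Brudnyi
\cite[Proposition 2.3]{Br}. We prove it directly, by the familiar device of
correcting one diagonal at a time, which Liu also uses. For $n=2$, Lemma
\ref{max} below is the classical injectivity of
$H^1(F,\R)\to H^1(F,\mathcal{O}_F)$. The passage from the fibers to holomorphic
convexity is the usual one (compare \cite{Ka}, \cite{Cl}, \cite{AC}). The
contribution of this paper is to put the normal form in the shape of Theorem
\ref{fact} and to observe that, for real $\rho$, nothing more is required.

\section{The Malcev covering}

We follow the scheme of Koll\'ar \cite{Ko} and Campana \cite{Ca}, as does
\cite{Ka}. One first descends the covering along a map $X\to S$ with connected
fibers, and then checks that the resulting covering of $S$ is Stein.

Let $a:X\to A=V/\Lambda$ be the Albanese map, where $\Lambda$ is a lattice in
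the complex vector space $V$. Every holomorphic $1$-form on $X$ is pulled back
from $A$. Let
\[
X\stackrel{s}{\longrightarrow}S\stackrel{b}{\longrightarrow}A
\]
be the Stein factorization of $a$. Here $S$ is a compact normal complex space,
$s$ is surjective with connected fibers, and $b$ is finite \cite{GR1}.

We call a form antiholomorphic if its conjugate is holomorphic. The proof of
Theorem \ref{main} rests on three classical facts.

\begin{enumerate}
\item[(A)] \emph{Hodge theory} \cite[Ch.~0, \S 7]{GH}. Holomorphic forms on $X$
are closed. A $\db$-closed $(0,1)$-form on $X$ is the sum of an antiholomorphic
form and a $\db$-exact form. An antiholomorphic $2$-form on $X$ that is
$\db$-exact is zero.
\item[(B)] \emph{The maximum principle} \cite{GR1}. A holomorphic function on a
connected reduced complex space is constant if its modulus attains a maximum.
\item[(C)] \emph{Stein spaces.} A complex space with a finite holomorphic map to
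$\C^m$ is Stein \cite{GR2}. An unramified covering of a normal Stein space is
Stein \cite{St}.
\end{enumerate}

\subsection{Dolbeault cohomology considerations}

In this subsection we construct $\Phi$ and $\Psi$. By the $k$-th diagonal of a
matrix we mean its entries $(i,j)$ with $j-i=k$.

\medskip

\noindent
{\bf Proof of Theorem \ref{fact}.} Choose a smooth compactly supported function
$\chi$ on $\wt X$ with $\sum_{\gamma\in\pi}\chi(\gamma^{-1}x)=1$ for all $x$.
Then
\[
g(x)=\sum_{\gamma\in\pi}\chi(\gamma^{-1}x)\,\rho(\gamma)
\]
is a smooth map $\wt X\to U_n(\C)$. It is equivariant, that is,
$g(\gamma x)=\rho(\gamma)g(x)$. For any smooth equivariant $g$ the form
$\theta=g^{-1}\db g$ is $\pi$-invariant. It is therefore a strictly upper
triangular matrix of $(0,1)$-forms on $X$, and
\begin{equation}\label{mc}
\db\theta=-\theta\wedge\theta .
\end{equation}

We now change $g$ so that $\theta$ becomes antiholomorphic. Let $k\ge1$, and
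suppose that the diagonals of $\theta$ below the $k$-th are antiholomorphic. For
$j-i=k$, equation (\ref{mc}) reads
\[
\db\theta_{ij}=-\sum_{i<l<j}\theta_{il}\wedge\theta_{lj}.
\]
The left side is $\db$-exact and the right side is antiholomorphic, so both
vanish by (A). Again by (A), there is a smooth function $v_{ij}$ on $X$ such
that $\theta_{ij}-\db v_{ij}$ is antiholomorphic. Let $v$ be the matrix with
these functions on the $k$-th diagonal and zeros elsewhere. Replace $g$ by the
equivariant map $g(1-v)$. This replaces $\theta$ by
\[
(1-v)^{-1}\bigl(\theta(1-v)-\db v\bigr),
\]
which agrees with $\theta-\db v$ up to and including the $k$-th diagonal. After
the steps $k=1,\dots,n-1$ we have $\theta=\overline{\eta}$, where $\eta$ is a
strictly upper triangular matrix of holomorphic $1$-forms on $X$.

By (A) we have $d\eta=0$, and then (\ref{mc}) gives $\eta\wedge\eta=0$. So the
linear system $d\Psi=\Psi\eta$ is integrable. As $\wt X$ is simply connected, it
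has a holomorphic solution $\Psi:\wt X\to U_n(\C)$. Finally, $\db g=g\theta$ and
$\db\,\overline{\Psi}=\overline{\Psi}\theta$, so
$\Phi=g\,\overline{\Psi}^{\,-1}$ satisfies $\db\Phi=0$. \hfill $\Box$

\subsection{A reduction to the maximum principle}

Let $F\subset X$ be a connected compact analytic subset, with its reduced
structure. Let $\wt F$ be a connected component of its preimage in $\wt X$, and
let $\Delta\subset\pi$ be the stabilizer of $\wt F$. Then $\wt F/\Delta=F$, and
up to conjugation $\Delta$ is the image of $\pi_1(F)$ in $\pi$.

\begin{lemma}\label{max}
Let $\rho:\Delta\to U_n(\R)$ be a homomorphism. If there is a holomorphic map
$f:\wt F\to U_n(\C)$ with $f(\gamma x)=\rho(\gamma)f(x)$ for all
$\gamma\in\Delta$ and $x\in\wt F$, then $\rho$ is trivial.
\end{lemma}
{\bf Proof.} Fix $x_0\in\wt F$. Multiplying $f$ on the right by $f(x_0)^{-1}$,
we may assume $f(x_0)=1$. We show that $f_{ij}=0$ for $i<j$, by induction on
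$j-i$. We have
\[
f_{ij}(\gamma x)=f_{ij}(x)+\sum_{i<l<j}\rho_{il}(\gamma)f_{lj}(x)
+\rho_{ij}(\gamma).
\]
The sum vanishes by the induction hypothesis, and $\rho_{ij}(\gamma)$ is real.
Hence ${\rm Im}\,f_{ij}$ descends to the compact space $F$, and so attains a
maximum. By (B), the function $\exp(-\sqrt{-1}\,f_{ij})$ is constant. Since
$\wt F$ is connected, $f_{ij}$ is constant too, and its value is
$f_{ij}(x_0)=0$. Thus $f=1$ everywhere, and $\rho(\gamma)=f(\gamma x_0)=1$.
\hfill $\Box$

\begin{lemma}\label{fiber}
If $a(F)$ is a point, then $\Delta\subset H$. Consequently the covering
$p:\wh X\to X$ has a continuous section over $F$.
\end{lemma}
{\bf Proof.} Given $\rho:\pi\to U_n(\R)$, take $g=\Phi\overline{\Psi}$ from
Theorem \ref{fact}. Holomorphic $1$-forms on $X$ come from $A$, so they restrict
to zero on the regular locus of $F$. Hence $d\Psi$ restricts to zero on the
regular locus of $\wt F$. It follows that $\Psi$ is constant on each irreducible
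component of $\wt F$, and therefore on the connected set $\wt F$. So
$g|_{\wt F}$ is holomorphic, and Lemma \ref{max} gives $\rho(\Delta)=1$. As
$\rho$ was arbitrary, $\Delta\subset H$. The map $\wt F\to\wh X$ is then
$\Delta$-invariant and descends to a section $F\to\wh X$. \hfill $\Box$

\medskip

What remains is the standard argument with covering spaces.

\medskip

\noindent
{\bf Proof of Theorem \ref{main}.} Put $\Gamma=\pi/H$.

\smallskip

1) \emph{The covering descends to $S$.} Let $F$ be a fiber of $s$, and let
$\sigma$ be a section of $p$ over $F$, given by Lemma \ref{fiber}. The local
homeomorphism $p$ is injective on the compact set $\sigma(F)$, hence on a
neighborhood of it. So $\sigma$ extends to a neighborhood of $F$. Since $s$ is
proper, this neighborhood contains $s^{-1}(W)$ for some open neighborhood $W$ of
the point $s(F)$. We obtain an open cover $\{W_\alpha\}$ of $S$ and sections
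$\sigma_\alpha$ of $p$ over the sets $s^{-1}(W_\alpha)$.

On overlaps, $\sigma_\alpha$ and $\sigma_\beta$ differ by a locally constant
function with values in $\Gamma$. As $s$ is a closed surjection with connected
fibers, this function descends to $S$:
\[
\sigma_\alpha(x)=c_{\alpha\beta}(s(x))\,\sigma_\beta(x),\qquad
c_{\alpha\beta}:W_\alpha\cap W_\beta\to\Gamma\ \mbox{ locally constant}.
\]
Glue the spaces $W_\alpha\times\Gamma$ by
$(t,\gamma)_\alpha=(t,\gamma c_{\alpha\beta}(t))_\beta$. This gives an
unramified covering $q:\wh S\to S$ and a map
\[
\hat s:\wh X\longrightarrow\wh S,\qquad
\hat s(\gamma\sigma_\alpha(x))=(s(x),\gamma)_\alpha .
\]
Over $W_\alpha$ this map is $s\times{\rm id}_\Gamma$. So it is holomorphic,
proper and surjective, with connected fibers. In particular $\wh S$ is
connected.

\smallskip

2) \emph{The space $\wh S$ is Stein.} The homomorphism $a_*:\pi\to\Lambda$ kills
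$H$, because $\Lambda$ is free abelian and $\Z\subset\R\cong U_2(\R)$. Hence
$a\circ p$ lifts to a map $\wh X\to V$. On a fiber of $\hat s$ this lift takes
values in a coset of $\Lambda$, so it is constant there. It therefore descends
to a lift $\hat b:\wh S\to V$ of $b\circ q$. Now
\[
(q,\hat b):\wh S\longrightarrow S'=S\times_AV
\]
is a morphism of covering spaces of $S$. It thus makes $\wh S$ an unramified
covering of a connected component of $S'$. The normal space $S'$ is finite over
$V$, since $b$ is finite. By (C), $S'$ and $\wh S$ are Stein.

\smallskip

Since $\hat s$ is proper, it sends a sequence in $\wh X$ with no convergent
subsequence to a sequence of the same kind in $\wh S$. Some holomorphic function
$h$ on $\wh S$ is unbounded on the latter, and then $h\circ\hat s$ is unbounded
on the former. \hfill $\Box$

\subsection{Some consequences}

Theorem \ref{nilp} follows from Theorem \ref{main} by passing to a finite
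covering. It can also be read off from Theorem \ref{fact} alone, without the
Albanese map and without (B) or (C).

\medskip

\noindent
{\bf Proof of Theorem \ref{nilp}.} A finitely generated nilpotent group has a
torsion-free subgroup of finite index, and that subgroup embeds in some
$U_n(\Z)$ \cite{Se}. Replacing $X$ by a finite covering does not change $\wt X$.
So we may assume that there is an injective homomorphism
$\rho:\pi\to U_n(\Z)$. Take $g=\Phi\overline{\Psi}$ from Theorem \ref{fact}, and
a compact set $D\subset\wt X$ whose translates cover $\wt X$.

Let $K\subset U_n(\C)$ be compact. If $g^{-1}(K)$ meets $\gamma D$, then the
integer matrix $\rho(\gamma)$ lies in the compact set $K\cdot g(D)^{-1}$. This
leaves only finitely many $\gamma$, so $g$ is proper. Since
$g=\Phi\overline{\Psi}$, the holomorphic map
\[
(\Phi,\Psi):\wt X\longrightarrow U_n(\C)\times U_n(\C)\cong\C^{n(n-1)}
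\]
is proper as well. On any sequence with no convergent subsequence, one of its
coordinates is therefore unbounded. \hfill $\Box$

\medskip

We also recover Katzarkov's description of $s:X\to S$ as the Shafarevich map of
the Malcev covering.

\begin{corr}
For a connected compact analytic subset $F\subset X$ the following are
equivalent:
\begin{enumerate}
\item $s(F)$ is a point;
\item the image of $\pi_1(F)$ in $\pi/H$ is trivial;
\item the image of $\pi_1(F)$ in $\pi/H$ is finite.
\end{enumerate}
\end{corr}
{\bf Proof.} The first condition implies the second by Lemma \ref{fiber}, and
the second implies the third. Under the third, the image of $\pi_1(F)$ in
$\Lambda$ is finite, hence zero. So $a|_F$ lifts to a holomorphic map $F\to V$,
which is constant by (B). As $b$ is finite and $F$ is connected, $s(F)$ is a
point. \hfill $\Box$

\begin{rem}{\rm
The group $H$ is trivial exactly when $\pi$ is residually torsion-free
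nilpotent. By Theorem \ref{main}, $\wt X$ is holomorphically convex whenever a
subgroup of finite index in $\pi$ has this property. This is Corollary 2.1 of
\cite{Ka}, provided that ``residually nilpotent'' is understood there with
torsion-free quotients.}
\end{rem}

\begin{rem}{\rm
Lemma \ref{max} fails for complex representations. On an elliptic curve
$\C/\Lambda$, the map
$z\mapsto\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ is
holomorphic and equivariant for a faithful representation
$\Lambda\to U_2(\C)$. It is the restriction to real $\rho$ that allows us to
disregard the $(1,0)$-part of the connection.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{AC} {\bf R. Aguilar Aguilar, F. Campana}, {\em The nilpotent quotients
of normal quasi-projective varieties with proper quasi-Albanese map.} Pure Appl.
Math. Q. 21 (2025), 911--929.

\bibitem{Br} {\bf A. Brudnyi}, {\em Classification theorem for a class of flat
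connections and representations of K\"ahler groups.} arXiv:math/9902074.

\bibitem{Ca} {\bf F. Campana}, {\em Remarques sur le rev\^etement universel des
vari\'et\'es k\"ahl\'eriennes compactes.} Bull. Soc. Math. France 122 (1994),
255--284.

\bibitem{CDHP} {\bf J. Cao, Y. Deng, C. D. Hacon, M. P\u{a}un}, {\em Two-step
nilpotent monodromy of local systems on special varieties.} arXiv:2603.14539.

\bibitem{Cl} {\bf B. Claudon}, {\em Convexit\'e holomorphe du rev\^etement de
Mal\v{c}ev d'apr\`es Sandrine Leroy.} arXiv:0809.0920.

\bibitem{EKPR} {\bf P. Eyssidieux, L. Katzarkov, T. Pantev, M. Ramachandran},
{\em Linear Shafarevich conjecture.} Ann. of Math. 176 (2012), 1545--1581.

\bibitem{GM} {\bf W. Goldman, J. Millson}, {\em The deformation theory of
representations of fundamental groups of compact K\"ahler manifolds.} Publ.
Math. IHES 67 (1988), 43--96.

\bibitem{GR1} {\bf H. Grauert, R. Remmert}, {\em Coherent Analytic Sheaves.}
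Springer, 1984.

\bibitem{GR2} {\bf H. Grauert, R. Remmert}, {\em Theory of Stein Spaces.}
Springer, 1979.

\bibitem{GGK} {\bf M. Green, P. Griffiths, L. Katzarkov}, {\em Shafarevich
mappings and period mappings.} arXiv:2209.14088.

\bibitem{GH} {\bf P. Griffiths, J. Harris}, {\em Principles of Algebraic
Geometry.} Wiley, 1978.

\bibitem{Ka} {\bf L. Katzarkov}, {\em Nilpotent groups and universal coverings
of smooth projective varieties.} J. Differential Geom. 45 (1997), 336--348.
Statement numbers refer to arXiv:alg-geom/9510009.

\bibitem{Ko} {\bf J. Koll\'ar}, {\em Shafarevich maps and plurigenera of
algebraic varieties.} Invent. Math. 113 (1993), 177--215.

\bibitem{L1} {\bf Y. Liu}, {\em On the holomorphic convexity of nilpotent
coverings over compact K\"ahler surfaces.} arXiv:2411.15744.

\bibitem{L2} {\bf Y. Liu}, {\em On the holomorphic convexity of linear coverings
over compact K\"ahler surfaces.} arXiv:2612.17032.

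\bibitem{OA} {\bf OpenAI}, {\em A surface counterexample to Shafarevich
holomorphic convexity.} Preprint, September 2026, github.com/openai/math.

\bibitem{Se} {\bf D. Segal}, {\em Polycyclic Groups.} Cambridge University
Press, 1983.

\bibitem{St} {\bf K. Stein}, {\em \"Uberlagerungen holomorph-vollst\"andiger
komplexer R\"aume.} Arch. Math. 7 (1956), 354--361.

\end{thebibliography}

\end{document}
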